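\documentclass[prd,aps,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\begin{document}
\title{On a causal extension of the transverse-traceless gauge condition in the presence of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse-traceless (TT) gauge gives the standard picture of a gravitational wave, but ordinary matter obstructs it. The known harmonic and Coulomb-type extensions violate the TT conditions by time dependent terms of order $1/r$, the order of the wave itself. This paper constructs an extension for Minkowski perturbations that removes these terms. It is explicit, causal, valid inside the matter and free of secular growth. For any bounded isolated source, the metric minus its mass and spin terms satisfies the TT conditions up to $O(r^{-3}\log^4r)$, uniformly in time. For a periodic source, the oscillating field satisfies them up to an exponentially small error. For an initially stationary source, the change of the field satisfies them exactly outside a cone slower than light. The exponent $3$ and the conical shape are proved to be optimal. A necessary and sufficient condition for an exact TT gauge on an arbitrary spatial region is also given.
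\end{abstract}

\maketitle

\section{Introduction}

Separating gravitational waves from coordinate effects is one of the oldest problems of general relativity. For vacuum perturbations $h_{\mu\nu}$ of Minkowski spacetime it is solved by the transverse-traceless (TT) gauge \cite{MTW,FH},
\begin{align}
h_{0\mu}=0,\qquad H\equiv h_{kk}=0,\qquad \partial_ih_{ij}=0.\label{TT}
\end{align}
Real waves are emitted by matter and travel through matter. One therefore wants a gauge which exists when matter is present and stays as close to Eq.~(\ref{TT}) as possible.

Xue, He and Cao \cite{XHC} studied two candidates. One is a harmonic gauge selected by its initial data. The other is the gauge of Chen and Zhu (CZ) \cite{CZ}, in which the non-TT components obey Poisson equations. Other gauges of this Coulomb type include that of Anandan \cite{Anandan} and the Poisson gauge, whose exterior solution was recently worked out by Hartong and Musaeus \cite{HM}. All of them become the TT gauge in a globally vacuum spacetime.

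With a source the situation is less satisfactory. We will see that both gauges of \cite{XHC} leave time dependent non-TT terms of order $1/r$. The Poisson gauge has such a term too (Eq.~(2.59) of \cite{HM}). One may instead extract the gauge invariant TT part of the metric. But that part is acausal \cite{ChuLiu}, and at null infinity it differs from the algebraic projection used to compute waveforms \cite{Racz,AB}. Finally, a synchronous gauge can be made exactly TT in suitable vacuum regions \cite{FH}, but there a static tidal field makes the metric grow as $t^2$.

In this paper we construct one gauge which avoids all these defects. The idea is to let the gauge modes propagate as if they were in a slow, absorbing medium, so we call it the refractive gauge. It reduces to the TT gauge in vacuum, depends causally on the matter, and is bounded by a Newtonian potential at all times. Away from the matter it has the following properties.
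\begin{enumerate}
\item For a bounded isolated source with arbitrary time dependence, the metric minus its mass and spin terms satisfies Eq.~(\ref{TT}) up to $O(r^{-3}\log^4r)$, uniformly in time. No gauge that is bounded in time achieves $o(r^{-3})$ for all such sources.
\item For a periodic source, the oscillating part of the metric satisfies Eq.~(\ref{TT}) up to an error that decays exponentially in $r$.
\item For an initially stationary source, the change of the metric satisfies Eq.~(\ref{TT}) exactly outside a cone slower than light, and its $1/r$ term is the usual projected waveform. No prescription with a Newtonian bound can replace the cone by a region that grows sublinearly in time.
\end{enumerate}

Several ingredients come from earlier work. A gauge speed different from that of light defines the velocity gauge of electrodynamics, and our gauge vector is modeled on Jackson's gauge function for it \cite{Jackson}. In gravity, adjustable gauge speeds appear in post-Newtonian cosmology \cite{HNP} and in the modified harmonic gauge, which Kov\'acs and Reall introduced to obtain well-posedness \cite{KR}. Without absorption, our condition is a linearized modified harmonic condition. Damping of gauge modes is used in numerical relativity \cite{LS}, and sums of relaxation processes are a standard absorption model in seismology \cite{LAK}. To our knowledge, the absorbing gauge condition below, the three properties above and their optimality are new.

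The next two sections develop the mathematical tools. Sec.~\ref{secTT} determines when an exact TT gauge exists, and Sec.~\ref{secold} examines the two gauges of \cite{XHC} far from a source. The refractive gauge is constructed in Sec.~\ref{secnew}. Its TT properties are derived in Sec.~\ref{secfar} and their optimality in Sec.~\ref{secopt}. The last section contains a summary and discussion.

We set $c=G=1$ and use the signature $(-+++)$. Repeated spatial indices are summed, all fields are smooth, and gravity is linearized.

\section{a refractive index operator}\label{secN}

Consider functions $g(t)$ which, together with each derivative, are bounded on every half line $t\le t_1$. Fix $t_1$ and put $\|g\|=\sup_{t\le t_1}|g|$. For functions bounded at all times we allow $t_1=\infty$. By a delay operator we mean a map $g\mapsto\int g(t-s)\,dm(s)$, where $m$ is a finite positive measure on $s\ge0$. Delay operators commute with one another and with $\partial_t$. The norm of such an operator is the total mass of $m$, and it multiplies constants by that mass.

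Choose any constants $n>1$, $\sigma>0$ and $\tau>0$. With $\tau_j=2^j\tau$ we define the delay operators
\begin{align}
K_jg(t)=\frac{1}{\tau_j}\int_0^\infty e^{-s/\tau_j}g(t-s)\,ds,\qquad
N=n+\sigma\sum_{j=1}^\infty\frac{K_j}{j^2}.\label{N}
\end{align}
Each $K_j$ has mass one, and the refractive index $N$ has mass
\begin{align}
\bar n=n+\sigma\pi^2/6.
\end{align}
Integration by parts gives $\partial_tK_j=(1-K_j)/\tau_j$. Hence
\begin{align}
N\partial_t=n\partial_t+D,\qquad D=\sum_{j=1}^\infty\kappa_j(1-K_j),\qquad\kappa_j=\frac{\sigma}{j^2\tau_j}.
\end{align}
For $R\ge0$ we have $e^{-RD}=e^{-R\sum\kappa_j}\exp(R\sum\kappa_jK_j)$. The exponential series shows that this is a delay operator of mass one.

We connect $1$ to $N$ by $\lambda=1+\theta(N-1)$, $0\le\theta\le1$, and define $W_\lambda(R)=e^{-R\lambda\partial_t}$ by
\begin{align}
W_\lambda(R)g(t)=\left(e^{-\theta RD}g\right)\big(t-(1-\theta+\theta n)R\big).\label{W}
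\end{align}
This is again a delay operator of mass one. Its delays are at least $R$, and for $\lambda=N$ they are at least $nR$. We use the abbreviations
\begin{align}
\partial_\lambda X=Y\quad\text{for}\quad\partial_\theta X=(N-1)Y,\qquad\qquad
\int_1^Nd\lambda\,X\equiv(N-1)\int_0^1d\theta\,X.
\end{align}
Since all the operators commute, the product rule and the fundamental theorem of calculus hold as if $\lambda$ were a number. Eq.~(\ref{W}) gives
\begin{align}
\partial_RW_\lambda=-\lambda\partial_tW_\lambda,\qquad\partial_\lambda W_\lambda=-R\,\partial_tW_\lambda.\label{dW}
\end{align}
Everything so far also holds for $\sigma=0$.

Next we estimate the absorption, for which $\sigma>0$ is needed. We have $K_je^{-i\omega t}=e^{-i\omega t}/(1-i\omega\tau_j)$, so
\begin{align}
\left|W_N(R)e^{-i\omega t}\right|=e^{-\gamma(\omega)R},\qquad
\gamma(\omega)=\sum_j\kappa_j\frac{\omega^2\tau_j^2}{1+\omega^2\tau_j^2}.\label{gamma}
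\end{align}
The rate $\gamma$ is positive for $\omega\neq0$ and increases with $|\omega|$.

To treat a general $g$, put $E_j=e^{-R\kappa_j(1-K_j)}=\sum_{l\ge0}p_lK_j^l$. Here $p_l=e^{-q}q^l/l!$ is the Poisson distribution with mean and variance $q=R\kappa_j$. Since $p_l-p_{l-1}=p_l(1-l/q)$, the Cauchy-Schwarz inequality gives, as in Chernoff's lemma \cite{Chernoff},
\begin{align}
\|(1-K_j)E_j\|\le\sum_lp_l\,|1-l/q|\le(R\kappa_j)^{-1/2}.
\end{align}
Let $g_0=g$ and $g_j=E_jg_{j-1}$. The identity $\partial_t=(1-K_j)(\partial_t+1/\tau_j)$ yields
\begin{align}
\dot g_j=(1-K_j)E_j\left(\dot g_{j-1}+g_{j-1}/\tau_j\right).
\end{align}
Whenever $R\kappa_j\ge16$ it follows that
\begin{align}
\tau_j\|\dot g_j\|\le\tfrac12\tau_{j-1}\|\dot g_{j-1}\|+\tfrac14\|g\|.\label{rec}
\end{align}
Suppose $\sigma R\ge32\tau$, so that $R\kappa_1\ge16$, and let $\ell$ be the largest index with $R\kappa_\ell\ge16$. The $\kappa_j$ decrease, so Eq.~(\ref{rec}) holds for all $j\le\ell$. By induction $\tau_\ell\|\dot g_\ell\|\le\|g\|+\tau\|\dot g\|$. The inequality $R\kappa_\ell\ge16$ gives $\ell+1\le\log_2(\sigma R/\tau)$, while $R\kappa_{\ell+1}<16$ gives $1/\tau_\ell<32(\ell+1)^2/(\sigma R)$. Moreover $W_N(R)$ is the product of $E_1\cdots E_\ell$ and a delay operator of mass one. Therefore
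\begin{align}
\|\partial_tW_N(R)g\|\le\frac{32\,[\log_2(\sigma R/\tau)]^2}{\sigma R}\left(\|g\|+\tau\|\dot g\|\right).\label{damp}
\end{align}
Higher derivatives are estimated by writing $\partial_t^mW_N(R)=[\partial_tW_N(R/m)]^m$. Thus, after a bounded signal has traveled a large distance $R$, each time derivative costs a factor of order
\begin{align}
\varepsilon(R)\equiv R^{-1}\log^2R.
\end{align}

\section{retarded potentials with a refractive index}\label{secG}

We call $f(t,\vec x)$ admissible if, for each $t_1$, $f$ and each of its derivatives are $O((1+|\vec x|)^{-4})$ uniformly in $t\le t_1$. Write $r=|\vec x|$, $\hat x=\vec x/r$, $R=|\vec x-\vec y|$ and $e_i=(x_i-y_i)/R$. For admissible $f$ we define
\begin{align}
G_\lambda f=\int d^3y\,\frac{W_\lambda(R)}{R}f(\cdot,\vec y),\qquad
F_\lambda f=\int d^3y\,W_\lambda(R)f(\cdot,\vec y),\qquad
Z^i_\lambda f=\int d^3y\,e_iW_\lambda(R)f(\cdot,\vec y).
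\end{align}
The integrals converge absolutely. Taking $\vec x-\vec y$ as the integration variable shows that they are smooth and that the three operators commute with $\partial_\mu$. In particular $G_1f$ is the ordinary retarded potential.

Let $\Box_\lambda=\nabla^2-\lambda^2\partial_t^2$. We differentiate the kernels with the help of Eq.~(\ref{dW}), $\partial_ie_i=2/R$ and $\nabla^2e_i=-2e_i/R^2$. The result is
\begin{align}
&\partial_\lambda G_\lambda=-\partial_tF_\lambda,\qquad
\partial_iF_\lambda=-\lambda\partial_tZ^i_\lambda,\qquad
\partial_iZ^i_\lambda=2G_\lambda-\lambda\partial_tF_\lambda,\label{id1}\\
&\Box_\lambda F_\lambda=-2\lambda\partial_tG_\lambda,\qquad
\Box_\lambda Z^i_\lambda=2\partial_iG_\lambda,\qquad
\Box_\lambda G_\lambda=-4\pi.\label{id2}
\end{align}
Only the last identity receives a contribution from $R=0$, through $\nabla^2(1/R)=-4\pi\delta^3$. The kernels of $F_\lambda$ and $Z^i_\lambda$ are bounded there with gradients $O(1/R)$, so their surface terms vanish.

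We also need the far field of $G_N$. Denote its kernel by ${\cal G}(\vec x)=W_N(r)/r$. By Eq.~(\ref{dW}), a spatial derivative of ${\cal G}$ produces either a factor $O(1/r)$ or the operator $N\partial_t$. So Eq.~(\ref{damp}) implies, for any spacetime derivative $\partial^\alpha$ of order $m$ and for large $r$,
\begin{align}
\|\partial^\alpha{\cal G}(\vec x)g\|\le C_m\,r^{-1}\varepsilon(r)^m\max_{l\le m}\|\partial_t^lg\|.\label{kernel}
\end{align}
Suppose that $f$ vanishes for $|\vec y|>a$ and is bounded for all time with all its derivatives. Expand ${\cal G}(\vec x-\vec y)$ to first order in $\vec y$ and apply Eq.~(\ref{kernel}) to the Taylor remainder. This gives
\begin{align}
G_Nf={\cal G}(\vec x)\int f\,d^3y-\partial_j{\cal G}(\vec x)\int y_jf\,d^3y+O(r^{-1}\varepsilon^2).\label{multipole}
\end{align}
The first derivatives of the remainder are $O(r^{-1}\varepsilon^3)$, and both estimates are uniform in time.

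\section{exact TT gauge condition}\label{secTT}

A gauge transformation is $h_{\mu\nu}\to h_{\mu\nu}-\partial_\mu\xi_\nu-\partial_\nu\xi_\mu$. It leaves the linearized curvature invariant, in particular
\begin{align}
{\cal R}_{0i0j}=\partial_{(i}\dot h_{j)0}-\tfrac12\ddot h_{ij}-\tfrac12\partial_i\partial_jh_{00}.\label{tidal}
\end{align}
The Einstein equation is ${\cal R}_{\mu\nu}=8\pi S_{\mu\nu}$, where $S_{\mu\nu}=T_{\mu\nu}-\frac12\eta_{\mu\nu}T$. We will often use
\begin{align}
S_{00}=\tfrac12(T_{00}+T_{kk}),\qquad S_{0i}=T_{0i},\qquad S_{kk}=2T_{00}-S_{00},\qquad\dot T_{0\mu}=\partial_iT_{i\mu}.\label{S}
\end{align}

Let a solution be given on the product of an open time interval and an arbitrary open set $\Omega\subset\mathbb{R}^3$, and let $t_0$ be a time in that interval. No boundary conditions are imposed. The vector $V_j=\partial_ih_{ij}-\partial_jH$ transforms as $\vec V\to\vec V+\nabla\times\nabla\times\vec\xi$. So for each closed oriented surface (smooth 2-cycle) $\Sigma$ in $\Omega$, the linearized ADM mass
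\begin{align}
m(\Sigma)=\frac{1}{16\pi}\oint_\Sigma\vec V(t_0)\cdot d\vec S
\end{align}
is gauge invariant. The choice $\xi_0=\frac12\int_{t_0}^th_{00}\,dt$, $\xi_i=\int_{t_0}^t(h_{0i}-\partial_i\xi_0)\,dt$ always achieves $h_{0\mu}=0$. In any gauge with $h_{0\mu}=0$ the Einstein equation implies
\begin{align}
\nabla\cdot\vec V=16\pi T_{00},\qquad\dot V_j=16\pi T_{0j},\qquad\ddot H=-8\pi(T_{00}+T_{kk}).\label{sync}
\end{align}
A TT gauge has $H=0$ and $\vec V=0$. It therefore requires $T_{0\mu}=T_{kk}=0$ and $m(\Sigma)=0$ for all $\Sigma$.

Conversely, assume these conditions and set $h_{0\mu}=0$. Eq.~(\ref{sync}) shows that $H=H_0(\vec x)+(t-t_0)H_1(\vec x)$, and that $\vec V$ is time independent and divergence free. All fluxes of $\vec V$ vanish, so by de Rham's theorem $\vec V=\nabla\times\vec w$. On any open set, the Poisson equation with any smooth source has a smooth solution \cite{Hormander}. We can thus solve
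\begin{align}
\nabla^2A=-\tfrac12H_1,\qquad\nabla^2\varphi=\tfrac12H_0,\qquad\nabla^2\vec p=\vec w.
\end{align}
Take $\xi_0=A$ and $\vec\xi=\nabla\times\vec p+\nabla\varphi-(t-t_0)\nabla A$. This preserves $h_{0\mu}=0$. It changes $H$ by $-2\nabla\cdot\vec\xi=-H$, and it changes $\vec V$ by $-\nabla\times\nabla^2\vec p=-\vec V$. The new gauge is TT.

We have proved that \emph{a TT gauge exists on the region if and only if $T_{0\mu}=T_{kk}=0$ there and $m(\Sigma)=0$ for every closed surface $\Sigma$ in $\Omega$.}

Vacuum is therefore not necessary, because a purely TT stress is allowed, although the dominant energy condition excludes it. Vacuum is not sufficient either. The field $h_{ij}=2M\delta_{ij}/r$ of a mass has $m=M$ on every sphere around it, so no shell surrounding the mass admits a TT gauge. The existence statement for connected vacuum regions in Appendix A of \cite{FH} needs the extra hypothesis $m(\Sigma)=0$. Around a massive body, the best one can hope for is a TT field added to a stationary one.

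\section{harmonic and CZ gauge conditions}\label{secold}

A simple source will serve as a test, here and in Sec.~\ref{secopt}. Let $b(\vec y)$ be spherically symmetric, supported in $|\vec y|\le1$, with unit integral. Let $\chi(t)$ equal $0$ for $t\le0$ and $1$ for $t\ge1$. The tensor whose nonzero components are
\begin{align}
T_{00}=\chi\,\partial_z^2b,\qquad T_{0z}=\dot\chi\,\partial_zb,\qquad T_{zz}=\ddot\chi\,b\label{model}
\end{align}
is conserved and describes a change of quadrupole moment. Adding enough static dust makes it satisfy the dominant energy condition, and only adds a time independent field.

In a harmonic gauge $\Box h_{\mu\nu}=-16\pi S_{\mu\nu}$. If the field vanishes before the source is switched on, it is the retarded solution
\begin{align}
h^{\rm ret}_{\mu\nu}=4G_1S_{\mu\nu}.\label{ret}
\end{align}
This includes the generalized TT gauge of \cite{XHC} with its initial slice at $t\le0$ and no initial wave. For the source (\ref{model}) and fixed $u=t-r$,
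\begin{align}
h^{\rm ret}_{00}=\frac{2(1+\hat x_z^2)}{r}\int\ddot\chi(u+\hat x\cdot\vec y)\,b(\vec y)\,d^3y+O(r^{-2}).
\end{align}
The integral is the second derivative of a function of $u$ that goes from $0$ to $1$, so it does not vanish identically.

In the CZ gauge $\nabla^2h_{00}=-16\pi S_{00}$ \cite{CZ,XHC}. For a spatially compact source put $M=\int T_{00}\,d^3y$ and $I_{ij}=\int T_{00}y_iy_j\,d^3y$. Conservation gives $\int T_{kk}\,d^3y=\frac12\ddot I_{kk}$, and hence
\begin{align}
h^{\rm CZ}_{00}=\frac{2M+\ddot I_{kk}(t)}{r}+O(r^{-2}).
\end{align}
For the source (\ref{model}), $\ddot I_{kk}=2\ddot\chi$. So the Poisson equations do not give the $1/r^2$ decay stated in \cite{XHC}, even after the mass term is removed. Both gauges have time dependent non-TT components of order $1/r$.

\section{refractive gauge condition}\label{secnew}

Define
\begin{align}
\Gamma^{(\lambda)}_\mu[h]=\partial_ih_{i\mu}-\tfrac12\partial_\mu H-\lambda^2\left(\dot h_{0\mu}-\tfrac12\partial_\mu h_{00}\right).
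\end{align}
Its vanishing is the harmonic condition if $\lambda=1$, and the CZ condition if $\lambda$ is replaced by $0$. Direct substitution gives
\begin{align}
\Gamma^{(\lambda)}_\mu[\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha]=\Box_\lambda\xi_\mu.\label{puregauge}
\end{align}

Let $T_{\mu\nu}$ be conserved and admissible. We say that a solution is in the refractive gauge if
\begin{align}
&\Gamma^{(N)}_\mu[h]=0,\label{gauge}\\
&h_{0\mu}=4G_NS_{0\mu},\qquad H=8G_NT_{00}-4N^2G_NS_{00}.\label{nonTT}
\end{align}
Eq.~(\ref{nonTT}) fixes the residual freedom of Eq.~(\ref{gauge}) by excluding incoming gauge waves. No initial slice is singled out. The spatial part of Eq.~(\ref{gauge}) reads
\begin{align}
\partial_ih_{ij}=\tfrac12\partial_j\left(H-N^2h_{00}\right)+N^2\dot h_{0j}.\label{div}
\end{align}
So every quantity in Eq.~(\ref{TT}) is given by $G_N$ acting on the matter. When $T_{\mu\nu}=0$, the refractive gauge is exactly the TT gauge.

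We now prove that this gauge can be reached. Start from the harmonic solution (\ref{ret}) and define
\begin{align}
&\zeta_0=2F_\lambda S_{00},\qquad\zeta_i=4F_\lambda S_{0i}+2\lambda Z^i_\lambda S_{00},\label{zeta}\\
&h^{(\lambda)}_{\mu\nu}=h^{\rm ret}_{\mu\nu}-\int_1^\lambda d\lambda'\left(\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu\right).\label{flow}
\end{align}
Each $h^{(\lambda)}$ is a gauge transform of $h^{\rm ret}$ and so solves the Einstein equation. Eqs.~(\ref{id1}) and (\ref{S}) give
\begin{align}
\partial_\lambda h^{(\lambda)}_{00}&=-2\dot\zeta_0=\partial_\lambda(4G_\lambda S_{00}),\\
\partial_\lambda h^{(\lambda)}_{0i}&=-\dot\zeta_i-\partial_i\zeta_0=-4\partial_tF_\lambda S_{0i}=\partial_\lambda(4G_\lambda S_{0i}),\\
\partial_\lambda H^{(\lambda)}&=-2\partial_i\zeta_i=-8\partial_tF_\lambda T_{00}-4\lambda(2G_\lambda-\lambda\partial_tF_\lambda)S_{00}
=\partial_\lambda\left(8G_\lambda T_{00}-4\lambda^2G_\lambda S_{00}\right).
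\end{align}
In each line, the differentiated quantities on the two ends agree at $\lambda=1$. Hence Eq.~(\ref{nonTT}), with $N$ replaced by $\lambda$, holds for every $h^{(\lambda)}$. Combining this with Eq.~(\ref{id2}) we get
\begin{align}
\Box_\lambda\zeta_0=-\lambda\dot h^{(\lambda)}_{00},\qquad
\Box_\lambda\zeta_i=-2\lambda\dot h^{(\lambda)}_{0i}+\lambda\partial_ih^{(\lambda)}_{00}.
\end{align}
Eq.~(\ref{puregauge}) then leads to
\begin{align}
\partial_\lambda\left(\Gamma^{(\lambda)}_\mu[h^{(\lambda)}]\right)=-2\lambda\left(\dot h^{(\lambda)}_{0\mu}-\tfrac12\partial_\mu h^{(\lambda)}_{00}\right)-\Box_\lambda\zeta_\mu=0.
\end{align}
Since $\Gamma^{(1)}_\mu[h^{\rm ret}]=0$, the field $h^{(N)}$ satisfies Eq.~(\ref{gauge}) as well.

Any other solution differs from $h^{\rm ret}$ by a vacuum solution on $\mathbb{R}^4$. Every closed surface in $\mathbb{R}^3$ is a boundary, so by Sec.~\ref{secTT} this difference can be brought to a TT form $h^{\rm free}$. Then
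\begin{align}
h_{\mu\nu}=h^{(N)}_{\mu\nu}+h^{\rm free}_{\mu\nu}\label{general}
\end{align}
is in the refractive gauge. Suppose two gauge equivalent fields are both in this gauge. Their difference $k_{ij}$ is TT and has no curvature. Eq.~(\ref{tidal}) gives $\ddot k_{ij}=0$, and the vacuum equation $\Box k_{ij}=0$ then gives $\nabla^2k_{ij}=0$. Thus $k_{ij}$ vanishes if it tends to zero at spatial infinity.

The spatial metric can be written explicitly. Eq.~(\ref{dW}) implies $\partial_jW_\lambda=(e_j/R)\lambda\partial_\lambda W_\lambda$. Integrating by parts in $\lambda$ we find
\begin{align}
\partial_j\int_1^Nd\lambda\,W_\lambda&=\frac{e_j}{R}\Big([\lambda W_\lambda]_1^N-\int_1^Nd\lambda\,W_\lambda\Big),\\
\partial_j\int_1^Nd\lambda\,\lambda e_iW_\lambda&=\frac{e_ie_j}{R}[\lambda^2W_\lambda]_1^N+\frac{\delta_{ij}-3e_ie_j}{R}\int_1^Nd\lambda\,\lambda W_\lambda.
\end{align}
With these relations Eq.~(\ref{flow}) becomes
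\begin{align}
h^{(N)}_{ij}=4\int\frac{d^3y}{R}\Big\{&W_1\left[S_{ij}+2e_{(i}S_{j)0}+e_ie_jS_{00}\right]-W_N\left[2Ne_{(i}S_{j)0}+N^2e_ie_jS_{00}\right]\nonumber\\
&+\int_1^Nd\lambda\,W_\lambda\left[2e_{(i}S_{j)0}-\lambda(\delta_{ij}-3e_ie_j)S_{00}\right]\Big\}.\label{hij}
\end{align}
All delays in Eqs.~(\ref{nonTT}) and (\ref{hij}) are at least $R$, and no derivative of the source appears. Introduce
\begin{align}
\hat\rho(t,\vec y)=\sup_{t'\le t}\max_{\mu,\nu}|T_{\mu\nu}(t',\vec y)|,\qquad U(t,\vec x)=\int\frac{\hat\rho(t,\vec y)}{R}\,d^3y.
\end{align}
Under the dominant energy condition, $\hat\rho$ is the largest density reached so far at $\vec y$, and $U$ is the magnitude of its Newtonian potential. We have $|S_{0i}|\le\hat\rho$ and $|S_{00}|,|S_{ij}|\le2\hat\rho$. The three terms in the braces of Eq.~(\ref{hij}) are thus bounded by $6\hat\rho$, $(2\bar n+2\bar n^2)\hat\rho$ and $(2\bar n+2\bar n^2-4)\hat\rho$. Their sum is at most $10\bar n^2\hat\rho$. Also $|h^{(N)}_{0\mu}|\le8U$. Therefore
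\begin{align}
|h^{(N)}_{\mu\nu}|\le40\,\bar n^2\,U.\label{bound}
\end{align}

In summary, \emph{every solution with an admissible source can be put in the refractive gauge, and no residual gauge change of the metric decays at spatial infinity. The metric is a free TT wave plus a field which depends only on the matter in the causal past and obeys Eq.~(\ref{bound}) everywhere and at all times.} In particular, Eq.~(\ref{bound}) controls the error made when a thin medium is ignored and a wave in it is treated as TT.

\section{TT conditions away from the matter}\label{secfar}

The wave $h^{\rm free}$ is exactly TT, so we omit it in this section and write $h=h^{(N)}$.

First consider a bounded isolated source. By this we mean that $T_{\mu\nu}$ vanishes for $|\vec y|>a$ and is bounded for all time with all its derivatives. Nothing else is assumed about its time dependence. The dipole moment $\int y_iT_{00}\,d^3y$ is linear in $t$ and bounded, hence constant. For $M\neq0$ we remove it by placing the origin at the center of mass. Conservation then gives
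\begin{align}
&\int T_{00}\,d^3y=M,&&\int y_jT_{00}\,d^3y=0,\nonumber\\
&\int T_{0i}\,d^3y=0,&&\int y_jT_{0i}\,d^3y=\tfrac12\epsilon_{ijk}J_k-\tfrac12\dot I_{ij},\nonumber\\
&\int T_{kk}\,d^3y=\tfrac12\ddot I_{kk},&&\int y_jT_{kk}\,d^3y=-\dot Q_j.
\end{align}
Here $\vec J$ is the constant angular momentum, and $Q_j=\int T_{0k}(y_ky_j-\frac12\delta_{kj}|\vec y|^2)\,d^3y$. The functions $I_{ij}$ and $Q_j$ are bounded with all their derivatives.

Insert these moments in Eq.~(\ref{multipole}). Every time dependent monopole carries two time derivatives. Every time dependent dipole carries one, and is accompanied by one spatial derivative of ${\cal G}$. By Eq.~(\ref{kernel}) all these terms are $O(r^{-1}\varepsilon^2)$, with first derivatives $O(r^{-1}\varepsilon^3)$. On the constants $M$ and $\vec J$ the kernel ${\cal G}$ acts as $1/r$. Their contributions to Eq.~(\ref{nonTT}) are the components $h^{\rm K}_{0\mu}$ and the trace of
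\begin{align}
h^{\rm K}_{00}=\frac{2M}{r},\qquad h^{\rm K}_{0i}=-\frac{2\epsilon_{ijk}J_jx_k}{r^3},\qquad
h^{\rm K}_{ij}=\frac{M}{r}\left[(3-\bar n^2)\delta_{ij}+(\bar n^2-1)\hat x_i\hat x_j\right].\label{Kerr}
\end{align}
This is the linearized Kerr field. It follows from the harmonic form by the transformation $\xi_i=\frac12(\bar n^2-1)M\hat x_i$. It satisfies Eq.~(\ref{div}), both sides being $(2\bar n^2-4)M\hat x_j/r^2$. So Eq.~(\ref{div}) also holds for $h-h^{\rm K}$ and bounds its divergence. We conclude that \emph{for every bounded isolated source, $\delta h=h-h^{\rm K}$ satisfies}
\begin{align}
\delta h_{0\mu},\ \delta H=O\!\left(\frac{\log^4r}{r^3}\right),\qquad\partial_i\delta h_{ij}=O\!\left(\frac{\log^6r}{r^4}\right)\label{main}
\end{align}
\emph{uniformly in $t\in\mathbb{R}$.} If $M=0$, the same proof applies once a constant dipole term, which is a spatial derivative of the mass term in Eq.~(\ref{Kerr}), is included in $h^{\rm K}$.

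Second, let the source also be periodic, with period $2\pi/\omega$. Its time average is conserved and generates a time independent field. The rest is a Fourier series with frequencies $l\omega$, $l\ne0$, whose coefficients decrease faster than any power of $l$. We apply Eq.~(\ref{gamma}) term by term, using $R\ge r-a$ and $\gamma(l\omega)\ge\gamma(\omega)$. Eqs.~(\ref{nonTT}) and (\ref{div}) then show that \emph{the oscillating part $\delta h$ of the field of a periodic source satisfies}
\begin{align}
\delta h_{0\mu},\ \delta H,\ \partial_i\delta h_{ij}=O\!\left(e^{-\gamma(\omega)r}/r\right).\label{periodic}
\end{align}

Third, let the source be a stationary admissible background plus a disturbance $\delta T_{\mu\nu}$ supported in
\begin{align}
t\ge0,\qquad|\vec y|\le a+vt,\qquad\text{with }0\le v\le1/n.
\end{align}
The background may fill all space. Matter ejected at any speed $v<1$ is covered by choosing $n\le1/v$. The field is a time independent part plus the field $\delta h$ of $\delta T_{\mu\nu}$, which vanishes for $t\le0$.

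Take a point with $t<n(r-a)$. Any $(t',\vec y)$ in the support of $\delta T_{\mu\nu}$ obeys
\begin{align}
nR\ge n(r-a-vt')>t-t'.
\end{align}
The delays in $W_N$ are at least $nR$, so $\delta h_{0\mu}=\delta H=0$ at this point. The region $t<n(r-a)$ is open, and with each point it contains all earlier points at the same $\vec x$. Hence the right side of Eq.~(\ref{div}) vanishes there too. Using Eq.~(\ref{tidal}) we conclude that \emph{for $r>a+t/n$ the field $\delta h$ is exactly TT and equals}
\begin{align}
\delta h_{ij}(t,\vec x)=-2\int_0^t(t-t')\,\delta{\cal R}_{0i0j}(t',\vec x)\,dt'.\label{strain}
\end{align}
The right side is gauge invariant, local in space, and independent of $n$, $\sigma$ and $\tau$. It is the strain obtained from the geodesic deviation equation. On an outgoing ray $t=u+r$ the result holds as soon as $r>(u+na)/(n-1)$. So it holds near every point of future null infinity, and not merely order by order in $1/r$.

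To find the leading term at fixed $u$, we may set $\sigma=0$ in Eq.~(\ref{hij}), because Eq.~(\ref{strain}) is valid for $\sigma=0$ as well. The $W_N$ term vanishes in this region. In the other terms the emission time $t'=t-\lambda R$ satisfies $0\le t'\le t-R\le u+|\vec y|$. It follows that $|\vec y|\le(a+vu)/(1-v)$ and $(\lambda-1)R\le u+|\vec y|$. The $\lambda$ integral thus extends over a length $O(1/r)$ and contributes $O(r^{-2})$. In the $W_1$ term put
\begin{align}
{\cal T}_{\mu\nu}(u,\hat x)=\int\delta T_{\mu\nu}(u+\hat x\cdot\vec y,\vec y)\,d^3y.
\end{align}
Conservation gives $\partial_u({\cal T}_{0\nu}+\hat x_i{\cal T}_{i\nu})=0$. Since ${\cal T}_{\mu\nu}$ vanishes for early $u$, we get ${\cal T}_{0\nu}=-\hat x_i{\cal T}_{i\nu}$. Eliminating the time components yields
\begin{align}
\delta h_{ij}=\frac4r\left(P_{ik}P_{jl}-\tfrac12P_{ij}P_{kl}\right){\cal T}_{kl}+O(r^{-2}),\qquad P_{ij}=\delta_{ij}-\hat x_i\hat x_j.\label{tt}
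\end{align}
So \emph{the same causal field is TT in the differential sense and has the algebraically projected waveform as its leading term.} This does not conflict with \cite{ChuLiu,Racz,AB}. Those works concern the TT part defined on all of space, whereas $\delta h$ is TT only outside the cone.

\section{optimality of the TT conditions}\label{secopt}

We now ask whether another gauge could do better. Consider the retarded field of the source (\ref{model}) at $r>1$. It vanishes for $t\le0$. For $t\ge r+2$ it is static, with $h_{00}=2\partial_z^2(1/r)$. Therefore, in every gauge,
\begin{align}
{\cal R}_{0z0z}=0\quad(t\le0),\qquad\qquad{\cal R}_{0z0z}=-\partial_z^4(1/r)\quad(t\ge r+2).\label{modelR}
\end{align}

We begin with the exponent in Eq.~(\ref{main}). Take any gauge in which this field is bounded for all time on each compact subset of $r>1$. Choose a test function $\psi(\vec x)$ supported in $r>1$ with $c_\psi=\int\psi\,\partial_z^4(1/r)\,d^3x\ne0$. Choose $\beta(t)$ supported in $1<t<2$ with unit integral. For $L\ge1$ and $s>0$ put
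\begin{align}
\psi_L(\vec x)=\psi(\vec x/L),\qquad\beta_s(t)=\frac{\beta(t/s)-\beta(-t/s)}{s}.
\end{align}
Multiply the $zz$ component of Eq.~(\ref{tidal}) by $\beta_s\psi_L$, integrate over spacetime, and move the derivatives onto the test functions. By Eq.~(\ref{modelR}) the left side equals $-c_\psi L^{-2}$ for large $s$. On the right, the terms with time derivatives are $O(1/s)$ at fixed $L$, because the metric is bounded. In the remaining term we may subtract any time independent function $\phi(\vec x)$ from $h_{00}$, since $\int\beta_s\,dt=0$. That term is then bounded by a constant times $L\sup|h_{00}-\phi|$. Letting $s\to\infty$ gives
\begin{align}
\sup_{t\in\mathbb{R},\ \vec x\in{\rm supp}\,\psi_L}|h_{00}(t,\vec x)-\phi(\vec x)|\ge c\,L^{-3},
\end{align}
with $c>0$ independent of $L$ and of the gauge. Thus \emph{no gauge that is bounded in time can improve the first estimate in Eq.~(\ref{main}) to $o(r^{-3})$ for all sources, whatever stationary field is subtracted.}

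We turn to the cone. Consider any rule which assigns a gauge transform $\delta h$ of the retarded field to each bounded isolated source supported in $t\ge0$, $|\vec y|\le a$, for every $a$. The rule need not be linear or local. Suppose that, for some fixed constant $C$ and some fixed positive continuous function $f$,
\begin{align}
\delta h_{\mu\nu}=0\ \text{ for }t<0,\qquad
\delta h_{0\mu}=0\ \text{ for }r>a,\ t<f(r-a),\qquad
|\delta h_{ij}|\le CU.\label{rule}
\end{align}
Apply the rule to the source $d^{-2}T_{\mu\nu}(t/d,\vec y/d)$, with $T_{\mu\nu}$ from Eq.~(\ref{model}) and $a=d$. Evaluate the field at $\vec x=(0,0,2d)$. By scaling, $U$ is bounded there by a number $U_0$ independent of $d$ and $t$. By Eq.~(\ref{modelR}), ${\cal R}_{0z0z}=-3/(4d^2)$ there for $t\ge4d$. The first two conditions in Eq.~(\ref{rule}) imply Eq.~(\ref{strain}) for $t<f(d)$. Hence
\begin{align}
\delta h_{zz}(sd,\vec x)=\tfrac34s^2+c_1s+c_0\qquad\text{for }4\le s<f(d)/d,
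\end{align}
where $c_0$ and $c_1$ depend only on $b$ and $\chi$. This cannot exceed $CU_0$. It follows that \emph{every such rule obeys}
\begin{align}
f(d)\le c'\,(1+\sqrt C)\,d\qquad\text{for all }d>0,\label{cone}
\end{align}
\emph{with an absolute constant $c'$.}

The refractive gauge satisfies Eq.~(\ref{rule}) with $f(d)=nd$ and $C=40\bar n^2$, and $\bar n\le2n$ when $\sigma\le6/\pi^2$. It therefore attains Eq.~(\ref{cone}) up to a constant factor. Neither the conical shape of the non-TT region nor the quadratic dependence on the index in Eq.~(\ref{bound}) can be improved.

\section{Conclusion and discussion}

An exact TT gauge is obstructed locally by $T_{0\mu}$ and $T_{kk}$, and globally by enclosed mass. On a fixed spatial region there is no other obstruction. An extension of the TT gauge to matter must therefore keep some non-TT components, and the question is how well they can be confined.

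In a harmonic gauge these components travel with the wave, and in the CZ gauge they spread instantaneously. In both cases they are of order $1/r$. In the refractive gauge they lag behind the wave and are absorbed. The lag gives the exact result (\ref{strain}), and the absorption gives the estimates (\ref{main}) and (\ref{periodic}). The finite static index $\bar n$ prevents the secular growth of the synchronous gauge. All of this is achieved by the single explicit gauge vector $\xi_\mu=\int_1^Nd\lambda\,\zeta_\mu$.

There are some costs. The condition (\ref{gauge}) is not harmonic, and it involves the past history of $h_{0\mu}$ at each point of space. The gauge vector is bounded by a constant times $\bar n^2\int\hat\rho\,d^3y$, but it does not tend to zero at spatial infinity when $M\neq0$. The field $h^{(N)}$ itself does.

We have not determined whether the logarithms in Eq.~(\ref{main}) can be removed in a causal gauge. Our results also concern only the linearized theory. At second order the waves themselves carry energy and act as a source outside the cone, so a nonlinear version would need a separate analysis.

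\begin{thebibliography}{99}

\bibitem{MTW}
C.~W. Misner, K.~S. Thorne, and J.~A. Wheeler.
\newblock {\em Gravitation}. Freeman, 1973.

\bibitem{FH}
\'E.~\'E. Flanagan and S.~A. Hughes.
\newblock The basics of gravitational wave theory.
\newblock {\em New J. Phys.}, 7:204, 2005. arXiv:gr-qc/0501041.

\bibitem{XHC}
Y.~Xue, X.~He, and Z.~Cao.
\newblock On the transverse-traceless gauge condition when matters are presented.
\newblock arXiv:2410.04388, 2024.

\bibitem{CZ}
X.-S. Chen and B.-C. Zhu.
\newblock True radiation gauge for gravity.
\newblock {\em Phys. Rev. D}, 83:061501, 2011.

\bibitem{Anandan}
J.~Anandan.
\newblock Quantum measurement problem and the possible role of the gravitational field.
\newblock arXiv:gr-qc/9808033, 1998.

\bibitem{HM}
J.~Hartong and J.~Musaeus.
\newblock Post-Newtonian and multipolar post-Minkowskian expansions for radiative sources in transverse gauge.
\newblock arXiv:2612.19286, 2026.

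\bibitem{ChuLiu}
Y.-Z. Chu and Y.-W. Liu.
\newblock The transverse-traceless spin-2 gravitational wave cannot be a standalone observable because it is acausal.
\newblock arXiv:1902.03294, 2019.

\bibitem{Racz}
I.~R\'acz.
\newblock Gravitational radiation and isotropic change of the spatial geometry.
\newblock arXiv:0912.0128, 2009.

\bibitem{AB}
A.~Ashtekar and B.~Bonga.
\newblock On the ambiguity in the notion of transverse traceless modes of gravitational waves.
\newblock {\em Gen. Relativ. Gravit.}, 49:122, 2017. arXiv:1707.09914.

\bibitem{Jackson}
J.~D. Jackson.
\newblock From Lorenz to Coulomb and other explicit gauge transformations.
\newblock {\em Am. J. Phys.}, 70:917, 2002. arXiv:physics/0204034.

\bibitem{HNP}
J.~Hwang, H.~Noh, and D.~Puetzfeld.
\newblock Cosmological nonlinear hydrodynamics with post-Newtonian corrections.
\newblock arXiv:astro-ph/0507085, 2005.

\bibitem{KR}
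\'A.~D. Kov\'acs and H.~S. Reall.
\newblock Well-posed formulation of Lovelock and Horndeski theories.
\newblock {\em Phys. Rev. D}, 101:124003, 2020. arXiv:2003.08398.

\bibitem{LS}
L.~Lindblom and B.~Szil\'agyi.
\newblock An improved gauge driver for the generalized harmonic Einstein system.
\newblock {\em Phys. Rev. D}, 80:084019, 2009.

\bibitem{LAK}
H.-P. Liu, D.~L. Anderson, and H.~Kanamori.
\newblock Velocity dispersion due to anelasticity; implications for seismology and mantle composition.
\newblock {\em Geophys. J. R. Astron. Soc.}, 47:41, 1976.

\bibitem{Chernoff}
P.~R. Chernoff.
\newblock Note on product formulas for operator semigroups.
\newblock {\em J. Funct. Anal.}, 2:238, 1968.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators II}, Secs.~10.6 and 10.8. Springer, 1983.

\end{thebibliography}

\end{document}
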